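\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dvg}{\operatorname{div}}

\title[Monge's problem below $C^{1,1}$]{On Monge's problem for Riemannian metrics \\ below $C^{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every closed manifold of dimension $n\geq 2$, and for every modulus of continuity $\omega$ weaker than Lipschitz, we construct a $C^{1,\omega}$ Riemannian metric for which Monge's problem with the distance cost has no solution between two smooth densities. Hence $C^{1,1}$ is the exact threshold for existence. If singular targets are allowed, non-existence is Baire generic in the closure of the smooth metrics.
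\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $n\geq 2$, with a fixed smooth volume measure $m$. Given a continuous Riemannian metric $g$, with distance $d_g$, and Borel probability measures $\mu,\nu$ on $M$, Monge's problem is
\begin{align}\label{eq:monge}
\inf\Big\{\int_M d_g(x,T(x))\,d\mu(x)\ :\ T:M\to M \text{ Borel},\ T_\sharp\mu=\nu\Big\}.
\end{align}
A minimizer is called an \emph{optimal map}. In the Kantorovich relaxation one minimizes $\int d_g\,d\Pi$ among \emph{plans}, that is, measures $\Pi$ on $M\times M$ with marginals $\mu$ and $\nu$. Optimal plans always exist.

If $g$ is smooth and $\mu\ll m$, then optimal maps exist as well. The usual proof splits the problem into one-dimensional problems along minimizing geodesics, the transport rays, and shows that the conditional measures of $\mu$ on the rays have no atoms. This paper asks how regular $g$ must be for an optimal map to exist. We use the following scale.

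\begin{definition}
A modulus is a continuous concave increasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It is called non-Lipschitz if
\begin{align}\label{eq:nonlip}
\lim_{r\to0}\omega(r)/r=\infty.
\end{align}
We set $\|f\|_{C^{1,\omega}}:=\|f\|_{C^1}+\sup_{x\neq y}|Df(x)-Df(y)|/\omega(|x-y|)$, computed on $M$ in a fixed finite atlas. We denote by $\mathcal G^\omega$ the space of Riemannian metrics that are $C^{1,\omega}$-limits of smooth ones, with the $C^{1,\omega}$ topology.
\end{definition}

Examples of non-Lipschitz moduli are $r^\alpha$, $\alpha\in(0,1)$, and $r\log(e+1/r)$. By concavity, a modulus that fails \eqref{eq:nonlip} is $O(r)$.

The decomposition into rays goes back to Sudakov \cite{Su79}, whose claim on the conditional measures was incorrect: there are families of disjoint segments in $\R^3$ along which a set of positive Lebesgue measure disintegrates into Dirac masses \cite{AKP04}. The Euclidean problem was solved in \cite{EG99,CFM02,TW01,Am03}, and the smooth Riemannian one by Feldman and McCann \cite{FM02}. See \cite{BB06,Kl17,AM26} for general targets, Lagrangian costs and needle decompositions. For non-smooth spaces, Bianchini and Cavalletti \cite{BC13} proved existence under non-branching and the measure contraction property, and Cavalletti \cite{Ca14} under the Riemannian curvature-dimension condition. These results cover metrics of class $C^{1,1}$.

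Below $C^{1,1}$ the curvature need not be bounded, and we know of no general existence theorem and of no counterexample. Some neighbouring statements are known to fail for $C^{1,\alpha}$ metrics: geodesics can branch \cite{HW51,SS18}, and weighted least gradient problems can have several solutions \cite{JMN18}. This does not decide our question, because branching is compatible with the solvability of Monge's problem, as the case of arbitrary norms on $\R^n$ shows \cite{CD11}.

We prove that existence fails as soon as one leaves $C^{1,1}$, and that it fails for the typical metric.

\begin{thm}\label{thm:main}
Let $\omega$ be a non-Lipschitz modulus.
\begin{itemize}
\item[($i$)] For every $g$ in a dense subset of $\mathcal G^\omega$ there are probability measures $\mu,\nu$ with smooth densities and disjoint supports for which \eqref{eq:monge} has no minimizer.
\item[($ii$)] Fix $o\in M$. For every $g$ in a dense $G_\delta$ subset of $\mathcal G^\omega$ there is a Borel set of full measure that meets each minimizing geodesic issuing from $o$ at most once. For such $g$ and every probability measure $\mu\ll m$, there is no optimal map from $\mu$ to $\frac12(\mu+\delta_o)$.
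\end{itemize}
\end{thm}

Thus, for a generic metric, the volume has Dirac conditional measures in geodesic polar coordinates. The phenomenon that invalidates Sudakov's argument does occur along transport rays, even on surfaces.

Branching plays no role here, and the data can be real analytic and positive. We state this on the torus $\T^n=(\R/\Z)^n$, with Euclidean metric $g_E$ and Lebesgue measure $\Leb^n$. For $g=k^2g_E$ we also consider Beckmann's problem
\begin{align}\label{eq:beck}
\min\Big\{\int_{\T^n} k\,d|W|\ :\ W\text{ a vector measure},\ \dvg W=\mu-\nu\Big\}.
\end{align}
For a minimizer $W$, the measure $k|W|$ is the \emph{transport density}. In the Euclidean problem it is absolutely continuous whenever $\mu$ is \cite[Chapter 4]{Sa15}; see \cite{DG22} for the problem with a regular weight.

\begin{thm}\label{thm:torus}
Let $\omega$ be a non-Lipschitz modulus, $\eps>0$, and
\begin{align*}
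\mu:=\Leb^n,\qquad \nu:=\big(1+\tfrac12\sin(2\pi x_1)\big)\Leb^n .
\end{align*}
There is $k:\T^n\to(0,\infty)$ with $\|k^2-1\|_{C^{1,\omega}}<\eps$ such that, for $g=k^2g_E$:
\begin{itemize}
\item[($i$)] geodesics are determined by their initial position and velocity;
\item[($ii$)] there is no optimal map from $\mu$ to $\nu$;
\item[($iii$)] every minimizer of \eqref{eq:beck} is singular with respect to $\Leb^n$.
\end{itemize}
\end{thm}

The model for our transport rays is Katok's foliation of the square, whose leaves meet a set of full measure at most once \cite{Mi97}. The difficulty is to make such leaves minimizing geodesics of a metric that is almost $C^{1,1}$. We start from a solution of $|\nabla u|_g=1$ and add to it an oscillation of frequency $\lambda$ and amplitude $\lambda^{-2}$, whose phase is constant along the rays. A conformal change of $g$ restores the equation. This change is bounded in $C^2$ and tends to zero in $C^1$, so it is small in $C^{1,\omega}$. At scale $1/\lambda$, however, it rearranges the rays at will, and we use it to let small bundles of rays take turns in filling almost all the volume.

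We pass to the limit by a Baire category argument, as in the genericity results for singular invariant measures \cite{AB06}. For absolutely continuous data we arrange that each point has only finitely many admissible destinations, and we conclude by counting mass. A finite-to-one obstruction of this kind was used by Pappalettera \cite{Pa23} to exclude measure-preserving selections of solutions of ODEs.

Together with the known positive results, Theorem \ref{thm:main} determines the threshold.

\begin{cor}\label{cor:sharp}
Let $\omega$ be a modulus. Problem \eqref{eq:monge} has a minimizer for every $C^{1,\omega}$ metric on $M$, every $\mu\ll m$ and every $\nu$ if and only if $\omega(r)=O(r)$ as $r\to0$.
\end{cor}

\section{An explicit perturbation with bounded $C^2$ norm}\label{sec:smooth}

All objects in this section are smooth. We first describe the motion of the rays at the small scale, and then realize it by a conformal perturbation.

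\subsection{A flow on the circle}

\begin{lem}\label{lem:circle}
Let $\bar\tau,\eps>0$. There exist $\psi\in C^\infty(\R\times\T)$, $\eta>0$, pairwise disjoint compact intervals $I_1,\dots,I_\ell\subset(0,\bar\tau)$ and closed arcs $A_1,\dots,A_\ell\subset\T$ such that:
\begin{itemize}
\item[($i$)] $|I_i|<\eps$ and $|A_i|>1-\eps$ for every $i$, and $|(0,\bar\tau)\setminus\bigcup_iI_i|<\eps$;
\item[($ii$)] if $\theta\in C^1([t_0,t_1],\T)$ satisfies
\begin{align*}
|\dot\theta(t)-\partial_\theta\psi(t,\theta(t))|\leq\eta,\qquad
(t_0,\theta(t_0))\in I_i\times A_i,\qquad (t_1,\theta(t_1))\in I_j\times A_j,
\end{align*}
then $i=j$.
\end{itemize}
\end{lem}

\begin{proof}
Choose intervals $I_i$ as in ($i$), and pairwise disjoint nondegenerate closed arcs $J_1,\dots,J_\ell$. Let $H_i:\R\to\R$ be the lift of an orientation-preserving diffeomorphism of $\T$ that maps $J_i$ onto an arc of length greater than $1-\eps$. Take a smooth partition of unity $\chi_1,\dots,\chi_\ell$ on $\R$ with $\chi_i=1$ near $I_i$, and set $H(t,y):=\sum_i\chi_i(t)H_i(y)$. Each $H(t,\cdot)$ is the lift of a diffeomorphism of $\T$. Define $\beta\in C^\infty(\R\times\T)$ by $\partial_tH(t,y)=\beta(t,H(t,y))$, and put
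\begin{align*}
c(t):=\int_0^t\int_\T\beta(s,\theta)\,d\theta\,ds,\qquad \Phi_t(y):=H(t,y)-c(t).
\end{align*}
The function $\beta(t,\theta+c(t))-c'(t)$ has zero mean in $\theta$, so it equals $\partial_\theta\psi(t,\theta)$ for some $\psi\in C^\infty(\R\times\T)$. Thus $\partial_t\Phi_t=\partial_\theta\psi(t,\Phi_t)$. For $t\in I_i$ we have $\beta(t,\cdot)=0$, hence the arc $A_i:=\Phi_t(J_i)$ does not depend on $t\in I_i$, and $|A_i|>1-\eps$.

Let $\theta$ be as in ($ii$) and set $y(t):=\Phi_t^{-1}(\theta(t))$. Then $y(t_0)\in J_i$, $y(t_1)\in J_j$, and
\begin{align*}
|\dot y|=\frac{|\dot\theta-\partial_\theta\psi(t,\theta)|}{\partial_y\Phi_t(y)}\leq C_\Phi\,\eta,
\qquad C_\Phi:=\max_{[0,\bar\tau]\times\T}\frac1{\partial_y\Phi}.
\end{align*}
It suffices to take $\eta$ so that $C_\Phi\eta\bar\tau$ is smaller than the distance between any two of the arcs $J_i$.
\end{proof}

\subsection{The perturbed metric}

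Let $g$ be a smooth metric on an $n$-manifold, not necessarily compact, with a smooth volume measure $m$. Let $U$ be a relatively compact open set and $u\in C^\infty(U)$. We call $(U,u)$ a \emph{polar domain} if $|\nabla u|_g=1$ and there is a diffeomorphism
\begin{align*}
(t,\xi):U\longrightarrow\{(t,\xi)\in\R\times\Xi:\ 0<t<\tau(\xi)\}
\end{align*}
in which $u=t$ and $\nabla u=\partial_t$. Here $\Xi$ is a closed $(n-1)$-manifold and $\tau:\Xi\to(0,\infty)$ is continuous.

\begin{prop}\label{prop:step}
Let $(U,u)$ be a polar domain and $\eps>0$. There exist a compact set $L\subset U$, a constant $C$, smooth functions $S_\lambda$ supported in $L$, and compact sets $K_\lambda\subset U$ with the following properties. Set
\begin{align*}
u_\lambda:=u+S_\lambda,\qquad g_\lambda:=|\nabla u_\lambda|_g^2\,g\ \text{ in } U,\qquad g_\lambda:=g\ \text{ outside } U.
\end{align*}
Then, for all sufficiently large $\lambda$:
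\begin{itemize}
\item[($i$)] $\|S_\lambda\|_{C^1}+\|g_\lambda-g\|_{C^1}\leq C/\lambda$ and $\|g_\lambda-g\|_{C^2}\leq C$;
\item[($ii$)] $m(U\setminus K_\lambda)<\eps$;
\item[($iii$)] if $x,y\in K_\lambda$ are joined in $U$ by an integral curve of $\nabla u_\lambda$, then $|u_\lambda(x)-u_\lambda(y)|<\eps$.
\end{itemize}
\end{prop}

The gradients of $u_\lambda$ with respect to $g$ and to $g_\lambda$ are positive multiples of each other, and the latter has unit $g_\lambda$-length.

\begin{proof}
Gradients and scalar products refer to $g$. Fix a Morse function $Y$ on $\Xi$ and regard it as a function on $U$. Then
\begin{align}\label{eq:orth}
\langle\nabla u,\nabla Y\rangle=\partial_tY=0.
\end{align}
Since $Y$ has finitely many critical points on $\Xi$, we can choose a compact set $\Xi_0\subset\Xi$ of regular points and $\delta>0$ such that
\begin{align*}
D:=\{\xi\in\Xi_0,\ \delta\leq t\leq\tau(\xi)-\delta\}
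\end{align*}
satisfies $m(U\setminus D)<\eps/3$. Let $\zeta\in C_c^\infty(U\cap\{\nabla Y\neq0\})$ equal $1$ near $D$, let $L$ be its support, and put $a:=\zeta|\nabla Y|^{-2}$.

Apply Lemma \ref{lem:circle} with $\bar\tau:=\max\tau$ and a parameter $\eps'<\eps/2$. The image of $m|_D$ under $t$ is absolutely continuous, so for $\eps'$ small we have
\begin{align}\label{eq:mass}
\sum_i|A_i|\,m(D\cap\{t\in I_i\})>m(D)-\eps/3.
\end{align}
Define
\begin{align*}
S_\lambda:=\lambda^{-2}a\,\psi(t,\lambda Y),\qquad
K_\lambda:=\bigcup_iD\cap\{t\in I_i,\ \lambda Y\in A_i \ (\mathrm{mod}\ 1)\}.
\end{align*}

($i$) We have
\begin{align}\label{eq:grad}
\nabla u_\lambda=\nabla u+\lambda^{-1}P+\lambda^{-2}Q,\qquad
P:=a\,\partial_\theta\psi\,\nabla Y,\qquad Q:=\psi\,\nabla a+a\,\partial_t\psi\,\nabla u,
\end{align}
where $\psi$ and its derivatives are evaluated at $(t,\lambda Y)$. By \eqref{eq:orth} the term of order $\lambda^{-1}$ in $|\nabla u_\lambda|^2$ vanishes:
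\begin{align*}
|\nabla u_\lambda|^2-1=\lambda^{-2}\big(2\langle\nabla u,Q\rangle+|P+\lambda^{-1}Q|^2\big).
\end{align*}
The bracket is a polynomial in $\lambda^{-1}$. Its coefficients are fixed smooth functions of $(z,\theta)\in U\times\T$, supported in $L\times\T$ and evaluated at $\theta=\lambda Y(z)$. Hence $\|g_\lambda-g\|_{C^j}\leq C\lambda^{j-2}$ for $j=0,1,2$. The bound on $S_\lambda$ is immediate.

($ii$) Since $\nabla Y\neq0$ on $D$, the image of $m|_{D\cap\{t\in I_i\}}$ under $Y$ has a density in $L^1(\R)$. The periodic functions $\mathbf 1_{A_i}(\lambda\,\cdot)$ converge weakly-$*$ in $L^\infty(\R)$ to $|A_i|$. So $m(K_\lambda)$ converges to the left-hand side of \eqref{eq:mass}, and ($ii$) follows.

($iii$) By \eqref{eq:orth} and \eqref{eq:grad},
\begin{align}\label{eq:trans}
\langle\nabla u_\lambda,\nabla u\rangle=1+O(\lambda^{-2})>0,
\end{align}
so the curve can be parametrized by $t$. We may assume $t(x)\leq t(y)$. The field $\nabla u_\lambda-\partial_t$ vanishes outside $L$ and is $O(\lambda^{-1})$ on $L$. Thus $\xi(t)$ stays within distance $O(\lambda^{-1})$ of $\xi(y)$, for any fixed metric on $\Xi$. Moreover, for $t(x)\leq t\leq t(y)$ the point $(t,\xi(y))$ belongs to $D$. Therefore, for large $\lambda$, the whole curve lies in $\{\zeta=1\}$. Along it, $\theta:=\lambda Y$ satisfies
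\begin{align*}
\frac{d\theta}{dt}=\lambda\frac{\langle\nabla u_\lambda,\nabla Y\rangle}{\langle\nabla u_\lambda,\nabla u\rangle}
=\partial_\theta\psi(t,\theta)+O(\lambda^{-1}).
\end{align*}
All error terms are uniform in $x$ and $y$. For large $\lambda$, Lemma \ref{lem:circle} shows that $t(x)$ and $t(y)$ belong to the same interval $I_i$. Hence $|u_\lambda(x)-u_\lambda(y)|\leq\eps'+2\|S_\lambda\|_{C^0}<\eps$.
\end{proof}

The constant $C$ depends on $\eps$, and we have no bound on it as $\eps\to0$. Below $C^{1,1}$ no such bound is needed.

\section{The $C^{1,\omega}$ case}\label{sec:limit}

From now on $\omega$ is a non-Lipschitz modulus, except in the proof of Corollary \ref{cor:sharp}. Treating separately $|x-y|\leq\delta$ and $|x-y|>\delta$, we get for small $\delta>0$
\begin{align*}
\|f\|_{C^{1,\omega}}\leq C\Big(\frac{\delta}{\omega(\delta)}\|f\|_{C^2}+\frac1{\omega(\delta)}\|f\|_{C^1}\Big),
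\end{align*}
with $C$ independent of $f$ and $\delta$. By \eqref{eq:nonlip},
\begin{align}\label{eq:interp}
\sup_j\|f_j\|_{C^2}<\infty,\quad\|f_j\|_{C^1}\to0\qquad\Longrightarrow\qquad\|f_j\|_{C^{1,\omega}}\to0.
\end{align}
In particular, $g_\lambda\to g$ in $C^{1,\omega}$ in Proposition \ref{prop:step}.

\subsection{A category argument}

Let $(X,\bar d)$ be a compact metric space with a finite Borel measure $m$. Let $\mathcal B$ be a Baire space, and let $p\mapsto(d_p,u_p)$ be a continuous map from $\mathcal B$ to $C(X\times X)\times C(X)$. For $\eps>0$, let $\mathcal O_\eps$ be the set of $p\in\mathcal B$ for which there is a compact set $K\subset X$ with $m(X\setminus K)<\eps$ and
\begin{align}\label{eq:strict}
|u_p(x)-u_p(y)|<d_p(x,y)
\end{align}
for all $x,y\in K$ with $\bar d(x,y)\geq\eps$.

\begin{lem}\label{lem:baire}
Suppose that every $\mathcal O_\eps$ is dense. Then for every $p$ in a dense $G_\delta$ subset of $\mathcal B$ there is a Borel set $N\subset X$ of full measure such that \eqref{eq:strict} holds for all distinct $x,y\in N$.
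\end{lem}

\begin{proof}
The set $\{(x,y)\in K\times K:\bar d(x,y)\geq\eps\}$ is compact, so a set $K$ that works for $p$ also works in a neighbourhood of $p$. Thus $\mathcal O_\eps$ is open, and $\bigcap_j\mathcal O_{2^{-j}}$ is a dense $G_\delta$. For $p$ in this intersection, let $K_j$ be the corresponding compact sets and put $N:=\bigcup_i\bigcap_{j\geq i}K_j$. This set has full measure by the Borel--Cantelli lemma. Two distinct points $x,y\in N$ both belong to $K_j$ for some $j$ with $2^{-j}\leq\bar d(x,y)$.
\end{proof}

In both applications $\bar d$ is the distance of a fixed smooth metric, $d_p$ is a Riemannian distance, and $u_p$ is $1$-Lipschitz for $d_p$. The continuity assumption will hold because uniform convergence of metrics implies locally uniform convergence of distances.

\subsection{The distance from a point}

\begin{prop}\label{prop:point}
Fix $o\in M$. For every $g$ in a dense $G_\delta$ subset of $\mathcal G^\omega$ there is a Borel set $N$ of full measure such that
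\begin{align*}
|d_g(o,x)-d_g(o,y)|<d_g(x,y)\qquad\text{for all distinct } x,y\in N.
\end{align*}
\end{prop}

\begin{proof}
The space $\mathcal G^\omega$ is an open subset of a Banach space. We apply Lemma \ref{lem:baire} with $X=M$ and the map $g\mapsto(d_g,d_g(o,\cdot))$. It suffices to approximate a given smooth metric $g$ by elements of $\mathcal O_\eps$.

Put $u:=d_g(o,\cdot)$, and let $U$ be the complement in $M$ of $o$ and of its cut locus. Then $m(M\setminus U)=0$, and geodesic polar coordinates make $(U,u)$ a polar domain, with $\tau$ the distance to the cut point. Fix $C_0\geq1$ such that $\bar d\leq C_0d_{g'}$ for all $g'$ uniformly close to $g$. Apply Proposition \ref{prop:step} with $\eps/C_0$, take $\lambda$ large, and set $u_\lambda:=u$ outside $U$.

We claim that
\begin{align}\label{eq:dist}
u_\lambda=d_{g_\lambda}(o,\cdot).
\end{align}
The variation of $u_\lambda$ along a curve is at most the $g_\lambda$-length of the curve. This holds in $U$, where the $g_\lambda$-gradient has unit length, and in $M\setminus L$, where nothing has changed. Hence $u_\lambda$ is $1$-Lipschitz, and $u_\lambda\leq d_{g_\lambda}(o,\cdot)$.

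Conversely, let $y\in U$, and let $\gamma_y$ be the maximal integral curve in $U$ of $-\nabla^{g_\lambda}u_\lambda$ starting at $y$. Along it $t$ decreases by \eqref{eq:trans}, and $\xi$ is locally constant outside $L$. So $\gamma_y$ stays in
\begin{align*}
V:=\{(s,\xi):\ 0<s\leq s'\text{ for some }(s',\xi)\in L\cup\{y\}\},
\end{align*}
and $V\cap\{t\geq\delta\}$ is a compact subset of $U$ for every $\delta>0$. The bounded function $u_\lambda$ decreases at unit rate along $\gamma_y$, so the curve is defined on a bounded interval and must converge to $o$. It has unit speed, hence length $u_\lambda(y)$. This proves \eqref{eq:dist} on $U$, and on $M$ by continuity.

Now suppose that $x,y\in K_\lambda$ satisfy $u_\lambda(y)-u_\lambda(x)=d_{g_\lambda}(x,y)$. Along a unit speed minimizing geodesic from $y$ to $x$, the function $u_\lambda$ decreases at unit rate. Hence this geodesic coincides with $\gamma_y$ as long as it stays in $U$. Since $u_\lambda(x)>0$, the arc of $\gamma_y$ on which $u_\lambda\geq u_\lambda(x)$ is a compact subset of $U$, so the geodesic is exactly this arc. Proposition \ref{prop:step}($iii$) gives $d_{g_\lambda}(x,y)<\eps/C_0$, and therefore $\bar d(x,y)<\eps$. Thus $g_\lambda\in\mathcal O_\eps$, and $g_\lambda\to g$ by \eqref{eq:interp}.
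\end{proof}

\begin{rmk}
The proof uses only conformal perturbations, and the map in Lemma \ref{lem:baire} is continuous for uniform convergence of metrics. So Proposition \ref{prop:point}, and with it Theorem \ref{thm:main}($ii$), also holds in the space of $C^0$ metrics, in the space of $C^1$ metrics, and in the closure in $\mathcal G^\omega$ of any smooth conformal class.
\end{rmk}

\subsection{A foliation with mirrors}

To obtain absolutely continuous targets, we need rays that meet the set of full measure more than once. We produce them by reflection. Write $x=(x_1,x')\in\R\times\R^{n-1}$, fix $w>0$, and let $\Gamma$ be the group generated by
\begin{align*}
\sigma_j(x):=(2jw-x_1,x'),\qquad j\in\Z.
\end{align*}

\begin{prop}\label{prop:mirror}
For all $w,\eps>0$ there exist $u\in C^1(\R^n)$ and a $\Gamma$-invariant Borel set $N\subset\R^n$ of full measure, both $\Z^{n-1}$-periodic in $x'$, such that
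\begin{align}\label{eq:sym}
\partial_1u>0,\qquad u\circ\sigma_j=2jw-u\quad\text{for all } j\in\Z,
\end{align}
and the following hold for $k:=|\nabla u|$ and $g:=k^2g_E$:
\begin{itemize}
\item[($i$)] $k^2$ is a $C^{1,\omega}$-limit of smooth functions, $\|k^2-1\|_{C^{1,\omega}}<\eps$, and the geodesics of $g$ are determined by their initial position and velocity;
\item[($ii$)] every point lies on exactly one maximal integral curve of $\nabla^gu$, called its leaf, and every unit speed curve along which $u$ increases at unit rate is an arc of a leaf;
\item[($iii$)] every leaf is $\Gamma$-invariant and meets $N$ in at most one $\Gamma$-orbit.
\end{itemize}
\end{prop}

\begin{proof}
Replacing $\omega$ by $\min\{\omega(r),r\log(e+1/r)\}$, which is again a non-Lipschitz modulus, only strengthens the statement. So we may assume $\int_0^1dr/\omega(r)=\infty$.

Work on the cylinder $\R\times\T^{n-1}$. Let $\mathcal S$ be the set of smooth functions satisfying \eqref{eq:sym}. For such a function, $u-x_1$ is $2w$-periodic in $x_1$, and $\{u=jw\}=\{x_1=jw\}$. Complete $\mathcal S$ with respect to the distance
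\begin{align*}
\|u-\tilde u\|_{C^1}+\big\||\nabla u|^2-|\nabla\tilde u|^2\big\|_{C^{1,\omega}},
\end{align*}
and let $\mathcal B$ be the open subset of the completion on which $\partial_1u>0$. This is a Baire space of $C^1$ functions satisfying \eqref{eq:sym}. For $u\in\mathcal B$ let $d_u$ be the distance of $g=|\nabla u|^2g_E$. Since $|\nabla^gu|_g=1$, the function $u$ is $1$-Lipschitz for $d_u$. We apply Lemma \ref{lem:baire} on $X:=[0,w]\times\T^{n-1}$ to the map $u\mapsto(d_u,u)$.

Let $u\in\mathcal S$ and $\eps_1>0$. The flow of $\nabla^gu$ starting from $\{x_1=0\}$ makes $U:=(0,w)\times\T^{n-1}$ a polar domain, with $\Xi=\T^{n-1}$ and $\tau\equiv w$. Choose $C_0$ as in the previous proof, apply Proposition \ref{prop:step} with $\eps_1/C_0$, and extend $u_\lambda$ to the cylinder by \eqref{eq:sym}. Since $S_\lambda$ is compactly supported in $U$ and small in $C^1$, we have $u_\lambda\in\mathcal S$ for large $\lambda$. On $U$,
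\begin{align*}
g_\lambda=|\nabla^gu_\lambda|^2_g\,g=|\nabla u_\lambda|^2g_E,
\end{align*}
so $u_\lambda\to u$ in $\mathcal B$ by \eqref{eq:interp}. Suppose that $x,y\in K_\lambda$ and $u_\lambda(y)-u_\lambda(x)=d_{u_\lambda}(x,y)$. A minimizing geodesic from $x$ to $y$ is then a gradient line of $u_\lambda$, and it stays in $U=\{0<u_\lambda<w\}$. As before, $\bar d(x,y)<\eps_1$. Hence $\mathcal O_{\eps_1}$ is dense.

Lemma \ref{lem:baire} gives $u\in\mathcal B$ at distance less than $\eps$ from the function $x_1$, and a set $N_0\subset U$ of full measure such that
\begin{align}\label{eq:N0}
|u(x)-u(y)|<d_u(x,y)\qquad\text{for all distinct }x,y\in N_0.
\end{align}
Lift $u$ and $N_0$ to $\R^n$, and set $N:=\bigcup_{\sigma\in\Gamma}\sigma(N_0)$.

($i$) The Christoffel symbols of $g$ have modulus of continuity $C\omega$, so Osgood's uniqueness theorem applies to the geodesic equation. The other assertions hold by construction.

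($ii$) The field $\nabla^gu$ is bounded and continuous, so a complete integral curve passes through every point. It has unit speed and $u$ increases at unit rate along it, so it is length minimizing. For a $C^1$ metric, unit speed minimizers solve the geodesic equation (see \cite{SS18}). Two integral curves through one point have the same velocity there, so they coincide by ($i$). The last assertion is the equality case of the Cauchy--Schwarz inequality.

($iii$) By \eqref{eq:sym}, $\sigma_j$ maps leaves to leaves, reversing their orientation. Each leaf crosses $\{u=jw\}=\{x_1=jw\}$, where $\sigma_j$ is the identity. Hence each leaf is $\sigma_j$-invariant. If two points of a leaf lie in $N$, we can therefore move each of them by an element of $\Gamma$ to a point of $N_0$ on the same leaf. The two resulting points project to a pair for which equality holds in \eqref{eq:N0}. So they have the same projection, hence the same value of $u$, and they coincide.
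\end{proof}

\subsection{Proofs of the main results}

We use two standard facts. First, if $\mu$ has no atoms and the cost is continuous, the infimum among maps equals the minimum among plans \cite{Pr07}. So an optimal map $T$ induces an optimal plan $(\id,T)_\sharp\mu$. Second, let $v$ be $1$-Lipschitz for $d_g$ and set
\begin{align*}
R_v:=\{(x,y):\ v(y)-v(x)=d_g(x,y)\}.
\end{align*}
Every plan has cost at least $\int v\,d(\nu-\mu)$, with equality if and only if it is concentrated on $R_v$. Consequently:
\begin{align}\label{eq:dual}
\parbox{0.8\textwidth}{if some plan is concentrated on $R_v$, then every optimal map satisfies $(x,T(x))\in R_v$ for $\mu$-almost every $x$.}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}]
($ii$) Take $g$ and $N$ from Proposition \ref{prop:point}. Two points of a minimizing geodesic issuing from $o$ satisfy $|d_g(o,x)-d_g(o,y)|=d_g(x,y)$, so at most one point of such a geodesic belongs to $N$.

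Let $v:=-d_g(o,\cdot)$ and $\nu:=\frac12(\mu+\delta_o)$. The plan $\frac12(\id,\id)_\sharp\mu+\frac12\mu\otimes\delta_o$ is concentrated on $R_v$. Suppose that $T$ is an optimal map. For $\mu$-almost every $x$ we have $x\in N$, $T(x)\in N\cup\{o\}$ and $(x,T(x))\in R_v$, whence $T(x)\in\{x,o\}$. With $E:=\{x:T(x)=x\}$, the absolutely continuous part of $T_\sharp\mu$ is $\mathbf 1_E\,\mu$. It cannot equal $\frac12\mu$.

($i$) We first work in $\R^n$, with $u,k,g,N$ given by Proposition \ref{prop:mirror}. Let $B_r$ be the Euclidean ball of radius $r$ centred at the origin. Let $\mu$ be a probability measure with smooth density, compactly supported in $B_w\cap\{x_1<0\}$, and put
\begin{align*}
\nu:=\tfrac12(\sigma_0)_\sharp\mu+\tfrac12(\sigma_1\sigma_0)_\sharp\mu.
\end{align*}
The two summands are supported in $\{0<x_1<w\}$ and $\{w<x_1<2w\}$ respectively, and all supports lie in $B_{3w}$. For $x$ in the support of $\mu$, both $\sigma_0x$ and $\sigma_1\sigma_0x$ lie on the leaf of $x$, at higher levels of $u$. So the plan that sends half of the mass at $x$ to each of them is concentrated on $R_u$.

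Suppose that $T$ is an optimal map. By \eqref{eq:dual} and Proposition \ref{prop:mirror}($ii$), for $\mu$-almost every $x$ the points $x$ and $T(x)$ lie on one leaf. Both belong to $N$, because $\mu,\nu\ll\Leb^n$. Hence $T(x)\in\Gamma x$, and since $0<T(x)_1<2w$ we get $T(x)\in\{\sigma_0x,\sigma_1\sigma_0x\}$. Put $E:=\{x:T(x)=\sigma_0x\}$. Restricting $T_\sharp\mu=\nu$ to $\{0<x_1<w\}$ gives $\mathbf 1_E\,\mu=\frac12\mu$, which is impossible.

We now insert this example in $M$. It suffices to approximate a smooth metric $g_0$. In normal coordinates at a point, $g_0-g_E=O(|x|^2)$. Let $\chi\in C_c^\infty(B_1)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$. The tensors $\chi(x/r)(g_E-g_0)$ are bounded in $C^2$ and tend to zero in $C^1$ as $r\to0$. By \eqref{eq:interp}, we may therefore assume that $g_0=g_E$ on a coordinate ball $B_r$. Take $w:=r/100$ in the example above, and set
\begin{align*}
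\tilde g:=g_0+\chi(x/r)(k^2-1)g_E.
\end{align*}
For small $\eps$ we have $1/2\leq k\leq2$, and $\tilde g\in\mathcal G^\omega$ is as close to $g_0$ as we wish. For both $\tilde g$ and $g$, any two points of $B_{3w}$ are at distance at most $12w$, while a curve that starts in $B_{3w}$ and leaves $B_{50w}$ has length at least $47w/2$. The two metrics agree on $B_{50w}$, so $d_{\tilde g}=d_g$ on $B_{3w}\times B_{3w}$. Thus there is no optimal map from $\mu$ to $\nu$ for $\tilde g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Apply Proposition \ref{prop:mirror} with $w=1/4$. Then $k$, $N$ and the leaves descend to $\T^n$, where $\Gamma$ acts as a finite group $G$ of maps preserving $\Leb^n$. Assertion ($i$) is part of that proposition.

Let $\Lambda$ be the $1$-periodic function with $\Lambda(s)=s$ on $[-\frac14,\frac14]$ and $\Lambda(s)=\frac12-s$ on $[\frac14,\frac34]$. Then $v:=\Lambda\circ u$ is well defined on $\T^n$ and $1$-Lipschitz for $d_g$. Call a unit speed curve \emph{calibrated} if $v$ increases at unit rate along it. On a lift of such a curve, $u$ cannot take a corner value of $\Lambda$ at an interior time. So $u$ increases or decreases at unit rate, and the curve is an arc of a leaf. Therefore
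\begin{align}\label{eq:orbit}
\text{every calibrated curve meets $N$ in a subset of one $G$-orbit.}
\end{align}

($ii$) Put $f:=\frac12\sin(2\pi x_1)$, with negative part $f^-$. Since $f\circ\sigma_0=-f$, the measure
\begin{align*}
\Pi:=(\id,\id)_\sharp\big((1-f^-)\Leb^n\big)+(\id,\sigma_0)_\sharp\big(f^-\Leb^n\big)
\end{align*}
is a plan from $\mu$ to $\nu$. If $-\frac14\leq x_1<0$, the leaf of $x$ provides a calibrated arc from $x$ to $\sigma_0x$. If $-\frac12<x_1<-\frac14$, the same leaf, travelled backwards, provides a calibrated arc from $x$ to $\sigma_{-2}x$, which equals $\sigma_0x$ in $\T^n$. Hence $\Pi$ is concentrated on $R_v$.

Suppose that $T$ is an optimal map. By \eqref{eq:dual}, for almost every $x$ a minimizing geodesic from $x$ to $T(x)$ is calibrated, and both its ends lie in $N$. By \eqref{eq:orbit}, $T(x)\in Gx$. So there is a Borel partition $\{E_\sigma\}_{\sigma\in G}$ of a set of full measure with $T=\sigma$ on $E_\sigma$, and
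\begin{align*}
T_\sharp\Leb^n=\sum_{\sigma\in G}\mathbf 1_{\sigma(E_\sigma)}\,\Leb^n.
\end{align*}
This density takes integer values, whereas $1+f$ is non-integer almost everywhere.

($iii$) Superposing the calibrated arcs used by $\Pi$ gives an admissible flow in \eqref{eq:beck} of cost at most $\int v\,d(\nu-\mu)$. Let $W$ be a minimizer. We use Smirnov's decomposition theorem (\cite[Theorem C]{Sm94}, see also \cite{PS12}), which applies to every vector measure whose divergence is a finite measure. It provides a divergence-free $W_0$ and a finite measure $\Theta$ on injective Lipschitz curves $\gamma:[0,1]\to\T^n$ such that
\begin{align*}
|W|=|W_0|+\int\mathscr H^1|_{\gamma([0,1])}\,d\Theta(\gamma),\qquad
\dvg W=\int(\delta_{\gamma(0)}-\delta_{\gamma(1)})\,d\Theta(\gamma).
\end{align*}
It follows that
\begin{align*}
\int v\,d(\nu-\mu)\geq\int k\,d|W|
&=\int k\,d|W_0|+\int\mathrm{length}_g(\gamma)\,d\Theta\\
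&\geq\int\big(v(\gamma(1))-v(\gamma(0))\big)\,d\Theta=\int v\,d(\nu-\mu).
\end{align*}
So $W_0=0$, and $\Theta$-almost every curve is calibrated once it is parametrized by arc length. By \eqref{eq:orbit} such a curve meets $N$ in a finite set. Hence $|W|(N)=0$, while $N$ has full Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
If $\omega(r)\neq O(r)$, then \eqref{eq:nonlip} holds and Theorem \ref{thm:main} applies. Otherwise every $C^{1,\omega}$ metric $g$ is $C^{1,1}$, and its geodesics do not branch by the Picard--Lindel\"of theorem. Mollification gives smooth metrics that converge uniformly to $g$ and are bounded in $C^2$, hence have Ricci curvature bounded below by a common constant $\kappa$. They satisfy the measure contraction property $\mathsf{MCP}(\kappa,n)$, which is stable under measured Gromov--Hausdorff convergence \cite{Oh07}. So $(M,d_g,\mathrm{vol}_g)$ is a compact non-branching $\mathsf{MCP}(\kappa,n)$ space. In such a space Monge's problem has a solution whenever $\mu$ is absolutely continuous with respect to the reference measure \cite{BC13}.
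\end{proof}

\end{document}
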